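\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\dep}{\rightsquigarrow}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}

\title{Linear $n$-simplex maps, M\"obius symmetry,\\ and the classification of scalar solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider linear set-theoretical solutions of the $n$-simplex equation, which is the Yang--Baxter equation for $n=2$ and the Zamolodchikov tetrahedron equation for $n=3$. For maps whose entries are arbitrary square matrices, we replace the defining relations by one family of quadratic relations and show that the equation has a M\"obius symmetry.

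For maps with scalar entries we solve the equation completely, for every $n$ and over every field. Such a classification was known for $n\le4$. The solutions form explicit polynomial families labelled by paths with oriented edges and coloured vertices. These families are the irreducible components of the variety of solutions, and their numbers $1,4,17,73,310,1315,\dots$ have a rational generating function. As an application, we determine all possible linear approximations of $n$-simplex maps on one-dimensional manifolds.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification 2020:} 16T25, 15A24, 81R12.

\noindent\textbf{Keywords:} $n$-simplex equation, tetrahedron maps, Yang--Baxter maps, linear solutions, linear approximations.

\section{Introduction}

The Yang--Baxter equation and the tetrahedron equation~\cite{Zam} are the cases $n=2,3$ of the $n$-simplex equation~\cite{BS}, which governs the commutativity of transfer matrices on $n$-dimensional lattices. Its set-theoretical solutions are called $n$-simplex maps. The linear ones give permutation-type solutions of the quantum equation~\cite{Hiet,Kor}, and they arise when nonlinear maps are linearised~\cite{BIKP,IKKP,IK}.

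Igonin, Kolesov, Konstantinou-Rizos and Preobrazhenskaia~\cite{IKKP} characterised linear tetrahedron maps by $33$ relations of degree up to four between nine noncommuting operators. They found several transformations preserving these relations, and proved that the differential of a tetrahedron map at a diagonal fixed point satisfies them. Further examples were obtained in~\cite{IK}.

The closest classification result is due to Hietarinta~\cite{Hiet}. He listed the invertible solutions with scalar entries for $n=2,3,4$, using Gr\"obner bases for $n=4$, and observed patterns that appeared to persist for larger $n$. For arbitrary $n$ there are constructions of solutions: amalgams of smaller solutions~\cite{Bard}, nonconstant solutions parametrised by Grassmannians~\cite{DK}, and solutions derived from polygon equations~\cite{MM}. To our knowledge, no classification has been available for any $n\ge5$.

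Our main result, Theorem~\ref{main}, lists all $n\times n$ matrices that are $n$-simplex maps. It holds for all $n$ and all fields, with no assumption of invertibility or genericity. The sections are arranged in the following way.

Section~\ref{spre} fixes the notation. In Section~\ref{squad} the entries of the map are arbitrary operators on a finite-dimensional space. There we show that
\begin{itemize}
\item for every $n$, the equation is equivalent to the quadratic relations~\eqref{Q}, which for $n=3$ replace the system of~\cite{IKKP};
\item the equation is invariant under a fractional-linear action of $\GL_2$, which contains the sign change of~\cite{IKKP} and the inversion of maps.
\end{itemize}
In Section~\ref{sdiag} we state the classification and prove that the listed matrices are solutions. In Section~\ref{scomp} we prove that there are no others. Section~\ref{sapp} counts the families and treats linear approximations. Section~\ref{sconc} mentions some open questions.

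\begin{remark}
The classification concerns scalar entries. For noncommuting entries we obtain a reformulation and new symmetries, but not a list of solutions. Example~\ref{enc} shows that such maps do not reduce to scalar ones.
\end{remark}

\section{Preliminaries}\label{spre}

\subsection{$n$-simplex maps}

Let $W$ be a set, $n\ge1$ and $N=n(n+1)/2$. We label the factors of $W^N$ by the two-element subsets of $\{1,\dots,n+1\}$. For $T\colon W^n\to W^n$, let $T^{[j]}\colon W^N\to W^N$ act as $T$ on the factors $\{i,j\}$, $i\ne j$, ordered by $i$, and trivially on the others. Then $T$ is an \emph{$n$-simplex map} if
\begin{equation}\label{SE}
T^{[1]}\circ T^{[2]}\circ\dots\circ T^{[n+1]}=T^{[n+1]}\circ\dots\circ T^{[2]}\circ T^{[1]}.
\end{equation}
For $n=3$, with the subsets numbered lexicographically, the four maps are $T^{123}$, $T^{145}$, $T^{246}$, $T^{356}$.

From now on $W=V$ is a finite-dimensional vector space over a field $\K$, and $T=(T_{ab})$ is linear, with $T_{ab}\in\End(V)$. We write $[s,t]=\{s,\dots,t\}$.

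\subsection{Linear maps as subspaces}

Let $U=\K^2$. Given \emph{inputs} $u\in V^n$ and \emph{outputs} $v=Tu$, put
\[
x_i=(x_i^0,x_i^1)=\begin{cases}(u_i,v_i),&i\text{ odd},\\(v_i,u_i),&i\text{ even}.\end{cases}
\]
The tuples $x=(x_1,\dots,x_n)$ form a subspace $\Sigma_T\subset(U\otimes V)^n$. We call $1,\dots,n$ the \emph{positions}.

Consider arrays of tensors $x_{ij}\in U\otimes U\otimes V$, where $i\neq j$ run over $[1,n+1]$, such that $x_{ji}=x_{ij}^\top$. Here $\top$ swaps the two factors $U$. The $n$-tuple $\Phi_j=(x_{ij})_{i\ne j}$ is the $j$th \emph{face} of the array. For $\eta\in U^*$, let $\Phi_j(\eta)$ be its contraction with $\eta$ in the second factor. For a subspace $\Sigma\subset(U\otimes V)^n$, let $X(\Sigma)$ be the space of arrays with $\Phi_j(\eta)\in\Sigma$ for all $j$ and $\eta$.

The next lemma is the linear case of the description of~\eqref{SE} by colourings of a cube, due to Korepanov, Sharygin and Talalaev~\cite{KST}.

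\begin{lemma}\label{ldim}
One has $\dim X(\Sigma_T)\le N\dim V$, with equality if and only if $T$ is an $n$-simplex map.
\end{lemma}
\begin{proof}
Each face gives two tuples in $\Sigma_T$, one for each coordinate covector $\ve'\in\{0,1\}$. Call the tuple of $\Phi_j$ with $\ve'\equiv j\pmod 2$ the left copy of $T^{[j]}$, and the other tuple the right copy. For $i<j$, the index $i$ has position $i$ in $\Phi_j$, and $j$ has position $j-1$ in $\Phi_i$. So the components $x_{ij}^{\ve\ve'}$ play the following roles.
\[
\begin{array}{c|l}
(\ve,\ve')\bmod 2&\\\hline
(i-1,j)&\text{input of the left $T^{[j]}$ and of the right $T^{[i]}$}\\
(i,j)&\text{output of the left $T^{[j]}$, input of the left $T^{[i]}$}\\
(i-1,j-1)&\text{output of the right $T^{[i]}$, input of the right $T^{[j]}$}\\
(i,j-1)&\text{output of the left $T^{[i]}$ and of the right $T^{[j]}$}
\end{array}
\]
Hence the components in the first line identify $X(\Sigma_T)$ with the subspace of $V^N$ on which the two sides of~\eqref{SE} agree.
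\end{proof}

\section{Quadratic relations and M\"obius symmetry}\label{squad}

\begin{lemma}\label{lquad}
For each $k\in[1,n+1]$ let $\xi_k,\eta_k$ be a basis of $U^*$. Suppose that for every $j$ the subspace $\Sigma$, with its positions labelled by the indices $i\ne j$, is defined by equations
\[
\eta_i(x_i)=\sum_{a\ne j}G^{(j)}_{ia}\,\xi_a(x_a),\qquad G^{(j)}_{ia}\in\End(V).
\]
Put $G^{(j)}_{ia}=0$ if $j\in\{i,a\}$. Then an element of $X(\Sigma)$ is determined by the vectors $\theta_{ab}=\theta_{ba}=(\xi_a\otimes\xi_b)x_{ab}$. These vectors can be prescribed arbitrarily if and only if
\begin{equation}\label{Q}
G^{(j)}_{ia}G^{(a)}_{jb}+G^{(j)}_{ib}G^{(b)}_{ja}=G^{(i)}_{ja}G^{(a)}_{ib}+G^{(i)}_{jb}G^{(b)}_{ia}\qquad\text{for all } i\ne j,\ a\ne b.
\end{equation}
\end{lemma}
\begin{proof}
The conditions $\Phi_a(\xi_a)\in\Sigma$ say that $(\eta_j\otimes\xi_a)x_{ja}=\sum_bG^{(a)}_{jb}\theta_{ab}$. The conditions $\Phi_j(\eta_j)\in\Sigma$ then say that
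\[
(\eta_i\otimes\eta_j)x_{ij}=\sum_{a\ne b}G^{(j)}_{ia}G^{(a)}_{jb}\theta_{ab}.
\]
The only remaining requirement is that this expression be symmetric in $i,j$. Comparing the coefficients of $\theta_{ab}$ gives~\eqref{Q}.
\end{proof}

Let $\la_1,\la_2,\dots$ be independent variables. We say that $\Sigma$ has the \emph{resolvent} $G=G(\la_1,\dots,\la_n)$ if, over $\K(\la_1,\dots,\la_n)$, it is defined by
\[
x_a^0=\sum_{b=1}^nG_{ab}\,(x_b^1-\la_bx_b^0),\qquad a=1,\dots,n.
\]
Every $\Sigma_T$ has a resolvent. Indeed, the determinant of the map $x\mapsto(\alpha_bx_b^1-\beta_bx_b^0)_b$ on $\Sigma_T$ is homogeneous in each pair $(\alpha_b,\beta_b)$, and it is nonzero when these combinations are the inputs.

\begin{thm}\label{tquad}
Let $T\in\End(V^n)$.
\begin{enumerate}
\item Let $G$ be the resolvent of $\Sigma_T$. Then $T$ is an $n$-simplex map if and only if the matrices $G^{(j)}=G(\la_1,\dots,\la_{j-1},\la_{j+1},\dots,\la_{n+1})$, with rows and columns labelled by the indices different from $j$, satisfy~\eqref{Q}.
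\item Suppose that $\Sigma_T$ is a graph $x^1=Sx^0$. Then $T$ is an $n$-simplex map if and only if~\eqref{Q} holds with every $G^{(j)}$ equal to $S$, labelled in the same way.
\item Let $g\in\GL(U)$ act on all the $x_i$ simultaneously, and suppose that $g\Sigma_T=\Sigma_{T'}$. If $T$ is an $n$-simplex map, then so is $T'$.
\end{enumerate}
\end{thm}
\begin{proof}
The dimension of $X(\Sigma)$ does not change under field extensions. The first two statements therefore follow from Lemmas~\ref{ldim} and~\ref{lquad}, with $(\xi_k,\eta_k)=(x^1-\la_kx^0,\,x^0)$ and $(\xi_k,\eta_k)=(x^0,x^1)$ respectively. The third follows from $X(g\Sigma)=(g\otimes g)X(\Sigma)$.
\end{proof}

The matrix $S$ is a companion map of $T$, in the terminology used for Yang--Baxter maps in~\cite{ABS}. The group $\GL(U)$ acts on it by fractional-linear transformations.

\begin{example}
Let $n=3$, and let $T$ have the rows $(A,B,C)$, $(D,E,F)$, $(K,L,M)$. The matrix $S$ exists when $E$ is invertible. The element $g=\mathrm{diag}(1,-1)$ changes the signs of $A,C,E,K,M$, as in~\cite[Proposition~3.5]{IKKP}. Swapping the two coordinates of $U$ gives $T^{-1}$. The shear $x^1\mapsto x^1+\mu x^0$ gives a further transformation of linear tetrahedron maps, which deforms $T$ into
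\[
\begin{pmatrix}
A+\mu-\mu BHD&BH&C-\mu BHF\\
HD&HE&HF\\
K-\mu LHD&LH&M+\mu-\mu LHF
\end{pmatrix},\qquad H=(1+\mu E)^{-1},\quad\mu\in\K.
\]
\end{example}

\section{Linear $n$-simplex maps associated with diagrams}\label{sdiag}

In this section and the next, $V=\K$.

\subsection{The classification}

The \emph{gap} $s$ lies between the positions $s$ and $s+1$. A \emph{diagram} $\Gamma$ of order $n$ consists of the following data.
\begin{itemize}
\item A partition of $[1,n]$ into \emph{blocks}, each of which is a \emph{single} $\{i\}$ or a \emph{pair} $\{s,s+1\}$. A gap inside a pair is \emph{inner}, and the other gaps are \emph{outer}.
\item On each outer gap, a left arrow, a right arrow, or nothing.
\item A colour, black or white, for each \emph{relay}. A relay is a single with one incoming and one outgoing arrow.
\end{itemize}
Thus the blocks are the vertices of a partly oriented path. The diagram is \emph{admissible} if no directed path leads from a white relay to a black relay.

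For $x\in U^n$ we let each arrow carry a vector of $U$. Let $h_i$ be the sum of the vectors carried by the arrows entering position $i$. An arrow leaving position $i$ carries $x_i-h_i$ if $i$ is a black relay, and $x_i$ otherwise. Choose a line $\ell_i\subset U$ for each single. We define $\Sigma_\Gamma(\ell)\subset U^n$ by
\begin{equation}\label{eqs}
x_i-h_i\in\ell_i\quad\text{for singles }\{i\},\qquad x_s-h_s=x_{s+1}-h_{s+1}\quad\text{for pairs }\{s,s+1\}.
\end{equation}
The equations of a block involve only that block and blocks upstream of it. So the system is block triangular, and $\dim\Sigma_\Gamma(\ell)=n$.

Given $a_i\in\K$, let $\ell_i$ be spanned by $(1,a_i)$ for odd $i$ and by $(a_i,1)$ for even $i$. Then~\eqref{eqs} can be solved for the outputs block by block, without division. Hence $\Sigma_\Gamma(\ell)=\Sigma_T$ for a matrix $T=T_\Gamma(a)$ whose entries are integer polynomials in the $a_i$. Its diagonal blocks are $(a_i)$ for singles and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for pairs.

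\begin{thm}\label{main}
Let $\K$ be any field and $n\ge1$. An $n\times n$ matrix $T$ over $\K$ is an $n$-simplex map if and only if $T=T_\Gamma(a)$ for some admissible diagram $\Gamma$ of order $n$ and some $a_i\in\K$.
\end{thm}

\begin{example}\label{e3}
The diagram $1\leftarrow2\leftarrow3$, with the relay $2$ white or black, gives respectively
\[
\begin{pmatrix}a_1&1-a_1a_2&a_1(a_2a_3-1)\\0&a_2&1-a_2a_3\\0&0&a_3\end{pmatrix},\qquad
\begin{pmatrix}a_1&1-a_1a_2&a_3(a_1a_2-1)\\0&a_2&1-a_2a_3\\0&0&a_3\end{pmatrix}.
\]
Both tetrahedron maps appear in~\cite{Hiet}. The diagram $1\leftarrow2\leftarrow\{3,4\}\leftarrow5$, with $2$ black and $(a_1,a_2,a_5)=(a,b,c)$, gives the $5$-simplex map
\[
\begin{pmatrix}a&1-ab&0&ab-1&c(1-ab)\\0&b&1&-b&bc\\0&0&0&1&-c\\0&0&1&0&1\\0&0&0&0&c\end{pmatrix}.
\]
\end{example}

\subsection{The listed matrices are solutions}

Let $\Gamma^*$ be obtained from $\Gamma$ by reversing the arrows and exchanging the colours. It is admissible if $\Gamma$ is.

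\begin{lemma}\label{ltr}
The transpose of $T_\Gamma(a)$ is $T_{\Gamma^*}(a)$.
\end{lemma}
\begin{proof}
Let $\langle\,,\rangle$ be the determinant form on $U$. For $x\in\Sigma_T$ and $x'\in\Sigma_{T'}$ one has $\sum_i(-1)^{i-1}\langle x_i,x_i'\rangle=\sum_i(u_iv_i'-v_iu_i')$. This vanishes identically exactly when $T'$ is the transpose of $T$.

Take $x\in\Sigma_\Gamma(\ell)$ and $x'\in\Sigma_{\Gamma^*}(\ell)$. On an outer gap $s$, let $z_s,z_s'$ be the vectors carried by the arrows, or zero if there is no arrow. On an inner gap, put $z_s=x_s-h_s$ and $z_s'=x_s'-h_s'$. Let $c_s=\langle z_s,z_s'\rangle$ and $c_0=c_n=0$. It suffices to show that $\langle x_i,x_i'\rangle=c_{i-1}+c_i$, since the alternating sum then telescopes. Up to exchanging $\Gamma$ and $\Gamma^*$, there are three cases.
\begin{itemize}
\item The position $i$ is a single that no arrow of $\Gamma$ leaves. Then $x_i'$ and $x_i-h_i$ lie in $\ell_i$, so $\langle x_i,x_i'\rangle=\langle h_i,x_i'\rangle=c_{i-1}+c_i$.
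\item It is a white relay of $\Gamma$. Then $c_{i-1}+c_i=\langle h_i,x_i'-h_i'\rangle+\langle x_i,h_i'\rangle=\langle x_i,x_i'\rangle$, because $x_i-h_i$ and $x_i'-h_i'$ lie in $\ell_i$.
\item It belongs to a pair, and no arrow of $\Gamma$ leaves $i$. Then $c_{i-1}+c_i=\langle x_i-h_i,x_i'\rangle+\langle h_i,x_i'\rangle$.\qedhere
\end{itemize}
\end{proof}

For an interval $I$ put $\partial_Ix=\sum_{i\in I}(-1)^ix_i$. A left arrow leaving $k$ carries $(-1)^k\partial_{[k,t]}x$, where $t$ is the first position $\ge k$ that is not a black relay. We call $[k,t]$ the \emph{interval of the arrow}, and define the intervals of right arrows symmetrically. For a block $b$, let $I_b$ be the union of $b$ and the intervals of the arrows entering it. Let $W_b\subset U^*$ be the annihilator of $\ell_i$ if $b=\{i\}$, and $W_b=U^*$ if $b$ is a pair. Then~\eqref{eqs} reads $w(\partial_{I_b}x)=0$ for $w\in W_b$. Accordingly, $X(\Sigma_\Gamma(\ell))$ is defined by
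\begin{equation}\label{Xeq}
(w\otimes w')(\partial_{I_b}\Phi_j)=0,\qquad w\in W_b,\quad w'\in U^*,\quad j\in[1,n+1].
\end{equation}

Put $y_{im}=x_{i,m+1}$ for $1\le i\le m\le n$. The entry of $\Phi_j$ at position $i$ is $y_{i,j-1}$ if $i<j$, and $y_{ji}^\top$ if $i\ge j$. Define the alternating tensors
\[
\Omega_I=\sum_{i,m\in I,\ i\le m}(-1)^{i+m}(y_{im}-y_{im}^\top),\qquad\Omega_\emptyset=0.
\]
For every array one has
\begin{align}
\sum_{m=s-1}^t(-1)^m\partial_{[s,t]}\Phi_{m+1}&=\Omega_{[s,t]},\label{I1}\\
\sum_{m\in I'}(-1)^m\partial_I\Phi_{m+1}&=\sum_{i\in I}(-1)^i(\partial_{I'}\Phi_i)^\top,&&\max I\le\min I',\label{I2}\\
\sum_{m=k}^t(-1)^m\partial_{[s,t]}\Phi_{m+1}&=\sum_{i=s}^k(-1)^i(\partial_{[k,t]}\Phi_i)^\top+\Omega_{[k+1,t]},&&s\le k\le t.\label{I3}
\end{align}
The first two identities follow by substituting the entries of the faces. The third follows from them by writing $\partial_{[s,t]}=\partial_{[s,k]}+\partial_{[k+1,t]}$.

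\begin{lemma}\label{lom}
Let $b$ be a block of any diagram, with $I_b=[s,t]$. The components of the following tensors are linear combinations of the left-hand sides of~\eqref{Xeq} with $j\ge s$:
\begin{enumerate}
\item $\Omega_{[s,t]}$;
\item $\Omega_{[s,s]}-\Omega_{[s+2,t]}$, provided that $b=\{s,s+1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
An alternating tensor in $U\otimes U$ is determined by its value on $w\otimes w'$ for any two independent covectors $w,w'$. So the first statement follows from~\eqref{I1}. For the second, use~\eqref{I3} with $k=s+1$ and work modulo the tensors $\partial_{[s,t]}\Phi_j$, $j\ge s$. The left-hand side vanishes. Also $\partial_{[s+1,t]}\Phi_i$ becomes $(-1)^{s+1}$ times the $s$th entry of $\Phi_i$, so the sum on the right becomes $y_{ss}^\top-y_{ss}=-\Omega_{[s,s]}$.
\end{proof}

\begin{proposition}\label{pex}
If $\Gamma$ is admissible, then $T_\Gamma(a)$ is an $n$-simplex map.
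\end{proposition}
\begin{proof}
After choosing bases for $w,w'$, the system~\eqref{Xeq} has $4N$ equations and $4N$ unknowns. By Lemma~\ref{ldim}, it suffices to find $N$ independent linear dependences among the equations. We use induction on $n$, the empty diagram being trivial.

Let $b=[1,\beta]$ be the first block and $I_b=[1,t]$. Transposition preserves~\eqref{SE}, so by Lemma~\ref{ltr} we may assume that no arrow leaves $b$. The equations~\eqref{Xeq} for the other blocks and for $j>\beta$ are then those of the admissible diagram obtained by deleting $b$. They have $\binom{n-\beta+1}{2}$ independent dependences, none of which involves the face $\Phi_1$. We construct further dependences and record their parts on $\Phi_1$.

Let $w\in W_b$. Applying $w\otimes w$ to~\eqref{I1} for the interval $I_b$ gives a dependence whose part on $\Phi_1$ is $(w\otimes w)(\partial_{I_b}\Phi_1)$. The tensors $w\otimes w$ span a space of dimension $\beta(\beta+1)/2$.

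Now let $b'\ne b$ and $w'\in W_{b'}$. If $t\le\min I_{b'}$, we apply $w\otimes w'$ to~\eqref{I2} with $I=I_b$ and $I'=I_{b'}$. Otherwise $b'=\{k\}$ is a black relay with $I_{b'}=[k,t]$, and we apply $w\otimes w'$ to~\eqref{I3} with $s=1$. In this case we must express $\Omega_{[k+1,t]}$ through the equations with $j\ge2$.

The interval $[k+1,t]$ belongs to the arrow entering $k$, and by admissibility there is no white relay upstream of $k$. If this arrow leaves a single, then $[k+1,t]$ is the interval of that block, and Lemma~\ref{lom}(1) applies. If it leaves a pair, then Lemma~\ref{lom}(2) reduces the claim to the same claim for the next arrow upstream, or to the empty interval. So the required expression exists.

In both cases we obtain a dependence whose part on $\Phi_1$ is $\pm(w'\otimes w)(\partial_{I_{b'}}\Phi_1)$. These parts span a space of dimension $\beta(n-\beta)$, independent of the previous one. The total is
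\[
\binom{n-\beta+1}{2}+\frac{\beta(\beta+1)}2+\beta(n-\beta)=N.\qedhere
\]
\end{proof}

\section{Completeness of the list}\label{scomp}

Call $\Sigma\subset U^n$ \emph{consistent} if it has a resolvent and $\dim X(\Sigma)=N$. Consistency is preserved by $\GL(U)$ and by reversing the order of the positions. We refer to the latter operation as \emph{reflection}.

We shall show that every consistent $\Sigma$ equals $\Sigma_\Gamma(\ell)$ for an admissible $\Gamma$. The parameters $a_i$ in Theorem~\ref{main} are diagonal entries of $T$, so we may enlarge $\K$ and assume that it is infinite.

The proof has three steps. We find the blocks, then solve~\eqref{Q} between consecutive pairs, and finally glue the results.

\subsection{The blocks}

Let $\F=\K(\la_1,\dots,\la_n)$, and let $\ell(\la)$ denote the line spanned by $(1,\la)$. Let $x^{(b)}\in\Sigma\otimes\F$ be the vector for which $x_a^1-\la_ax_a^0$ equals $1$ for $a=b$ and $0$ otherwise. These vectors form a basis, and
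\[
x^{(b)}_a=G_{ab}\cdot(1,\la_a)\qquad\text{for }a\ne b.
\]
Write $a\dep b$ if $a\ne b$ and $G_{ab}\ne0$. Up to a factor, $x^{(b)}$ is the only vector with $x_a\in\ell(\la_a)$ for all $a\ne b$. An element of $\GL(U)$ acts on the lines $\ell(\la_a)$ by a M\"obius substitution of the variables, so it preserves the relation $\dep$.

If $G'$ is obtained from $G$ by replacing $\la_c$ with a new variable $\la_c'$, the definition of the resolvent gives
\begin{equation}\label{res}
G'_{ab}-G_{ab}=(\la_c'-\la_c)\,G'_{ac}G_{cb}.
\end{equation}
Thus $G_{ab}$ involves $\la_c$ if and only if $G_{ac}G_{cb}\ne0$. In particular, $a\dep c\dep b$ with $a\ne b$ implies $a\dep b$.

Taking $(a,b)=(i,k)$ in~\eqref{Q}, we obtain for distinct $i,j,k$
\begin{equation}\label{T}
G^{(j)}_{ik}G^{(k)}_{ji}=G^{(i)}_{jk}\big(G^{(k)}_{ii}-G^{(j)}_{ii}\big).
\end{equation}

For an interval $[c,d]$, consider the vectors of $\Sigma$ with $x_k\in\ell(\la_k)$ for all $k\notin[c,d]$. Let $\Sigma[c,d]$ be the space of their restrictions $(x_c,\dots,x_d)$. It is defined over the field generated by the $\la_k$ with $k\notin[c,d]$, and its resolvent is the corresponding principal submatrix of $G$.

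\begin{lemma}\label{lres}
The space $\Sigma[c,d]$ is consistent. After an extension of scalars, every element of $X(\Sigma[c,d])$ is the subarray $(x_{ij})_{i,j\in[c,d+1]}$ of an element of $X(\Sigma)$.
\end{lemma}
\begin{proof}
In Lemma~\ref{lquad} take $\xi_k=x^1-\la_kx^0$, and put $\theta_{ab}=0$ unless $a,b\in[c,d+1]$. For $a\notin[c,d+1]$ we get $\Phi_a(\xi_a)=0$, that is, $x_{aj}\in\ell(\la_a)\otimes U$ for all $j$. Hence the subarray lies in $X(\Sigma[c,d])$, once the variables $\la_{k+1}$ with $k>d$ are renamed $\la_k$. Its coordinates $\theta_{ab}$ are arbitrary, which proves both statements.
\end{proof}

We define the \emph{blocks} of $\Sigma$ by placing $a\neq b$ in the same block when $a\dep b\dep a$.

\begin{lemma}\label{lbl}
Every block is a single or a pair $\{s,s+1\}$. For a pair, $\Sigma[s,s+1]$ is given by $x_s=x_{s+1}$, so that
\begin{equation}\label{Gp}
G_{ss}=G_{s+1,s}=-G_{s,s+1}=-G_{s+1,s+1}=\frac1{\la_{s+1}-\la_s}.
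\end{equation}
\end{lemma}
\begin{proof}
Suppose that $i<c$ lie in one block. For $(j,k)=(c,c+1)$ and for $(j,k)=(c+1,c)$, the left-hand side of~\eqref{T} is the product of $G_{ic}$ and $G_{ci}$ with renamed variables, so it is nonzero. Hence $G_{c-1,c}\ne0$ and $G_{c,c-1}\ne0$. It follows that the blocks are intervals.

Let $s,s+1$ lie in one block. Choose constants $\mu_1\ne\mu_2$ such that $x_s^1-\mu_1x_s^0$ and $x_{s+1}^1-\mu_2x_{s+1}^0$ are coordinates on $\Sigma[s,s+1]$. The transformation $x\mapsto(x^1-\mu_1x^0,\,x^1-\mu_2x^0)$ takes this space to $\Sigma_Y$ for a Yang--Baxter map $Y=\left(\begin{smallmatrix}A&B\\D&E\end{smallmatrix}\right)$. If $B=0$, then $x_s$ lies in a fixed line, which contradicts $s\dep s+1$. So $B\ne0$, and likewise $D\ne0$. For $n=2$, equation~\eqref{SE} includes the relations (see~\cite[Section~4]{Hiet})
\[
ABD=BDE=0,\qquad B(AE+B-1)=D(AE+D-1)=0.
\]
Hence $A=E=0$ and $B=D=1$. Thus $\Sigma_Y$ is given by $x_s=x_{s+1}$, and this equation is $\GL(U)$-invariant. Formula~\eqref{Gp} follows.

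If $s+2$ were in the same block, then~\eqref{Gp} would give two different expressions for $G_{s+1,s+1}$.
\end{proof}

For a single $\{i\}$, formula~\eqref{res} shows that $G_{ii}$ involves only $\la_i$, and that either $G_{ii}=0$ or $1/G_{ii}+\la_i$ is constant. In both cases $x_i^{(i)}$ spans a line $\ell_i$ defined over $\K$. These lines transform covariantly under $\GL(U)$, and so do the spaces $\Sigma_\Gamma(\ell)$. Since $\K$ is infinite, we may therefore assume that for all singles
\[
\ell_i=\ell(p_i),\qquad G_{ii}=\frac1{p_i-\la_i},\qquad p_i\in\K.
\]

\subsection{The pieces}

Cut $[1,n]$ at all inner gaps, and call the resulting intervals \emph{pieces}. For a pair put $p_s=\la_{s+1}$ and $p_{s+1}=\la_s$, so that $G_{ii}=1/(p_i-\la_i)$ for all $i$.

On a piece $[c,d]$ the relation $\dep$ has no cycles. So the principal submatrix $\hat G$ of $G$ on $[c,d]$ becomes triangular after reordering, and it is invertible. Hence $\Sigma[c,d]$ is a graph $x^1=Sx^0$, where
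\[
S=\hat G^{-1}+\mathrm{diag}(\la_c,\dots,\la_d),\qquad S_{ii}=p_i.
\]
The entries of $S$ do not involve $\la_c,\dots,\la_d$. By Lemmas~\ref{lres} and~\ref{lquad}, they satisfy~\eqref{Q}. Below, $S$ always refers to the piece containing the indices in question.

We say that the gap $s$ is \emph{crossed leftwards} if $j\dep m$ for some $j\le s<m$, and \emph{crossed rightwards} if $m\dep j$ for some $j\le s<m$.

\begin{lemma}\label{lcr}
\begin{enumerate}
\item An outer gap $s$ is crossed leftwards if and only if $S_{jm}\ne0$ for some $j\le s<m$ in its piece. The reflected statement also holds.
\item No outer gap is crossed in both directions.
\item For an inner gap $s$, the matrices $(G_{jm})_{j\le s<m}$ and $(G_{mj})_{j\le s<m}$ have rank one.
\end{enumerate}
\end{lemma}
\begin{proof}
For an inner gap $s$ and $j\le s<m$, formulas~\eqref{T} and~\eqref{Gp} give
\begin{equation}\label{fac}
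G^{(j)}_{s+1,m+1}\,G^{(m+1)}_{j,s+1}=G^{(s+1)}_{j,m+1}\Big(\frac1{\la_s-\la_{s+1}}-\frac1{\la_{s+2}-\la_{s+1}}\Big).
\end{equation}
The three entries here are $G_{sm}$, $G_{j,s+1}$ and $G_{jm}$, with renamed variables. So $j\dep m$ implies $s\dep m$ and $j\dep s+1$.

(1) Suppose that $j\dep m$ crosses an outer gap of the piece $[c,d]$. If $m>d$, then $j\dep d+1\dep d$, and we may replace $m$ by $d$. If then $j<c$, we have $c\dep c-1\dep m$, and we may replace $j$ by $c$. Thus the gap is crossed leftwards exactly when the upper right block of $\hat G$ at this gap is nonzero. This is equivalent to the same property of $\hat G^{-1}$, and hence of $S$.

(2) By (1), it suffices to prove that $S_{im}S_{m'a}=0$ whenever $\max(i,a)<\min(m,m')$. If $i,a$ are both smaller than $j,b$, the first and last terms of~\eqref{Q} for $S$ cancel, leaving
\[
S^{(j)}_{ib}S^{(b)}_{ja}=S^{(i)}_{ja}S^{(a)}_{ib}.
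\]
Take $(j,b)=(m',m+1)$ if $m'\le m$, and $(j,b)=(m'+1,m)$ otherwise. The left-hand side is then $S_{im}S_{m'a}$. The right-hand side is zero if $i=a$. If $i\ne a$, it is a product of the same kind in which both $\max(i,a)$ and $\min(m,m')$ have decreased by one. The claim follows by induction on $\max(i,a)$.

(3) The gaps $s\pm1$, when they exist, are outer. By (2) and~\eqref{res}, the entry $G_{sm}$ does not involve the variables at positions $<s$, and $G_{j,s+1}$ does not involve those at positions $>s+1$. So the first factor in~\eqref{fac} is independent of $j$, and the second is independent of $m$. Since $G_{s,s+1}\ne0$, the first matrix has rank one. The second is treated by reflection.
\end{proof}

Within a piece, put $\delta_k=p_{k+1}-p_k$.

\begin{lemma}\label{lrow}
Each row $i$ of $S$ has at least one of the following properties.
\begin{enumerate}
\item[(a)] $S_{im}=0$ for all $m>i$.
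\item[(b)] $S_{i,i+1}=\delta_i$, and $S_{im}=S_{i+1,m}$ for all $m>i+1$.
\item[(c)] $\delta_i\ne0$, and there is $t\ge i+2$ such that for all $k\in[i,t]$ and $m>k$
\[
S_{km}=(-1)^{m-k-1}\delta_k\ \text{ if }m\le t,\qquad S_{km}=0\ \text{ if }m>t.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\rho_m=S_{im}$ for $m>i$, and $\rho_i=0$. Relation~\eqref{T} for $S$, with $(i,j,k)$ replaced by $(k+1,i,m+1)$, and relation~\eqref{Q} with $(j,a,b)=(k+1,r+1,m+1)$ give
\begin{align}
\rho_m\delta_k&=\rho_{k+1}S_{km},&&i\le k<m,\label{U1}\\
\rho_rS_{k+1,m}+\rho_m(S_{k+1,r+1}-S_{kr})&=\rho_{r+1}S_{km},&&i\le k<r<m.\label{U2}
\end{align}
Put $\sigma_{i+1}=\delta_i-\rho_{i+1}$, and $\sigma_m=S_{i+1,m}-\rho_m$ for $m>i+1$. For $k=i$ the two relations combine into
\begin{equation}\label{MC}
\rho_r\sigma_m+\rho_m\sigma_{r+1}=0,\qquad i\le r<m.
\end{equation}
Cases (a) and (b) mean $\rho=0$ and $\sigma=0$. Assume that neither holds, and let $f$ and $t$ be the first and last indices at which $\rho$ is nonzero.

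Taking $m=f$ in~\eqref{MC} gives $\sigma_{i+1}=\dots=\sigma_f=0$. Taking $r=f$ gives $\sigma_m=-\kappa\rho_m$ for $m>f$, where $\kappa=\sigma_{f+1}/\rho_f$. Here $\kappa\ne0$, because $\sigma\ne0$. The case $m=f+1$ yields $\rho_{f+1}=-\rho_f$, so $t>f$. For $f<r<t$ and $m=t$, relation~\eqref{MC} becomes $\kappa\rho_t(\rho_r+\rho_{r+1})=0$. Thus $\rho_{r+1}=-\rho_r$ for all $f\le r<t$.

Suppose that $f>i+1$. Then $S_{i+1,m}$ is a constant multiple of $\rho_m$ for $m\ge f$. This follows from~\eqref{U1} with $k=i+1$ if $f=i+2$, and from~\eqref{U2} with $k=i+1$, $r=f-1$ if $f>i+2$. Hence $\sigma_m$ is also a constant multiple of $\rho_m$ for $m\ge f$. As $\sigma_f=0$, we get $\sigma=0$, a contradiction.

Therefore $f=i+1$ and $\delta_i=\rho_{i+1}\ne0$. Now~\eqref{U1} gives the formula in (c) for $i\le k<t$. Relation~\eqref{U2} with $k=t-1$, $r=t$ gives it for $k=t$.
\end{proof}

In case (c) we call the row $i$ \emph{long} and $[i,t]$ its \emph{span}. We need two observations.
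\begin{enumerate}
\item[(O1)] The right end $t$ of a span $[i,t]$ is not interior to another span $[i',t']$. Indeed, the row $\max(i,i')$ is long, and its last nonzero entry would lie both in column $t$ and in column $t'$.
\item[(O2)] If an outer gap $k$ is crossed leftwards, then either the row $k$ does not satisfy (a), or $i<k<t$ for some span $[i,t]$. To see this, take the largest $i\le k$ with $S_{im}\ne0$ for some $m>k$. If $i<k$, then the row $i$ satisfies neither (a) nor (b), so it is long, with $t\ge m$.
\end{enumerate}

We can now define the diagram $\Gamma$ of $\Sigma$. Its blocks are those of $\Sigma$. An outer gap that is crossed receives an arrow in the direction of crossing, which is unambiguous by Lemma~\ref{lcr}(2). The interior positions of a span are relays with left arrows, and we colour them black. We do the same for the reflected spans, which come from the entries below the diagonal. All other relays are white.

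\begin{lemma}\label{lpiece}
For a piece $[c,d]$, every $x\in\Sigma[c,d]$ satisfies $x_k-h_k\in\ell(p_k)$ for all $k\in[c,d]$.
\end{lemma}
\begin{proof}
Let $z_k$ be the vector carried by the left arrow on the gap $k$, and let $z_k=0$ if there is no such arrow. We claim that
\begin{equation}\label{z}
z_k^1-p_kz_k^0=\sum_{m>k}S_{km}x_m^0.
\end{equation}
Together with its reflection, this gives $h_k^1-p_kh_k^0=x_k^1-p_kx_k^0$, as required.

We use descending induction on $k$. If there is no left arrow on the gap $k$, both sides vanish. Otherwise, by Lemma~\ref{lcr}, the row $k+1$ vanishes to the left of the diagonal, and so
\begin{equation}\label{row}
x_{k+1}^1-p_{k+1}x_{k+1}^0=\sum_{m>k+1}S_{k+1,m}x_m^0.
\end{equation}

Suppose that $k+1$ is black, interior to the span $[i,t]$. Then $z_k=x_{k+1}-z_{k+1}$ lies in $\ell(p_{k+1})$, by~\eqref{row} and the induction hypothesis. By (O1), $z_k=x_{k+1}-x_{k+2}+\dots\pm x_t$. So the left-hand side of~\eqref{z} is $\delta_k(x_{k+1}^0-x^0_{k+2}+\dots\pm x_t^0)$, which agrees with (c).

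Suppose that $k+1$ is not black, so that $z_k=x_{k+1}$ and the row $k$ is not long. By (O2), either the row $k$ does not satisfy (a), or $k+1$ is the right end of a span containing $k$. In both cases the row $k$ satisfies (b), and~\eqref{z} follows from~\eqref{row}.
\end{proof}

\subsection{Gluing the pieces}

\begin{lemma}\label{lglue}
One has $\Sigma=\Sigma_\Gamma(\ell)$.
\end{lemma}
\begin{proof}
Both spaces have dimension $n$, so it suffices to verify~\eqref{eqs} on $\Sigma$.

We start with a reduction. Let $[c,d]$ be a union of consecutive pieces, and let $e(x)$ be a linear expression in $x_c,\dots,x_d$ with coefficients in $\K$. We claim that if $e(x^{(b)})=0$ for all $b\in[c,d]$, then $e=0$ on $\Sigma$. Suppose that $d<n$, so that $\{d,d+1\}$ is a pair. By Lemma~\ref{lbl}, the vector $x^{(d+1)}$ is obtained from $x^{(d)}$ by exchanging $\la_d$ and $\la_{d+1}$. Hence $e(x^{(d+1)})=0$. By Lemma~\ref{lcr}(3), for $b>d$ the restriction of $x^{(b)}$ to $[1,d]$ is a multiple of the restriction of $x^{(d+1)}$. So $e(x^{(b)})=0$. The case $b<c$ follows by reflection.

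The equation of a single involves only its own piece. It therefore holds by Lemma~\ref{lpiece} and the reduction.

Consider a pair $\{s,s+1\}$, with adjacent pieces $[c,s]$ and $[s+1,d]$. Put
\[
e(x)=x_s-h_s-x_{s+1}+h_{s+1}\in U.
\]
If an arrow enters $s+1$, then the gap $s+1$ is not crossed rightwards, so $x_k^{(b)}=0$ for $b\le s+1<k$. Thus $h_{s+1}$ vanishes on $x^{(b)}$ for $b\le s+1$. Likewise $h_s$ vanishes on $x^{(b)}$ for $b\ge s$. By Lemma~\ref{lbl}, $e(x^{(s)})=e(x^{(s+1)})=0$.

Now let $c\le b<s$. On $x^{(b)}$ we have $x_s-h_s\in\ell(\la_{s+1})$ by Lemma~\ref{lpiece}, and $x_{s+1}\in\ell(\la_{s+1})$ by definition. So $e(x^{(b)})\in\ell(\la_{s+1})$. On the other hand, omit the conditions at $s$ and $s+1$ from the linear system defining $x^{(b)}$. The remaining system has a solution $x'$ that does not involve $\la_s,\la_{s+1}$, and $x'-x^{(b)}$ is a combination of $x^{(s)}$ and $x^{(s+1)}$. Hence $e(x^{(b)})=e(x')$ does not involve $\la_{s+1}$. A vector of $\ell(\la_{s+1})$ with this property is zero.

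The case $s+1<b\le d$ follows by reflection. By the reduction, $e=0$ on $\Sigma$.
\end{proof}

\begin{lemma}\label{ladm}
The diagram $\Gamma$ is admissible.
\end{lemma}
\begin{proof}
Suppose not. After a reflection, a path of left arrows leads from a white relay $q$ to a black relay $k<q$. Choose it with $q-k$ minimal, so that only pairs lie between $k$ and $q$. Put $t=k+1$. Since $t$ is not black, $k$ is interior to a span $[i,t]$.

As $\delta_i\ne0$, there is $i'\in\{i,i+1\}$ with $i'<k$ and $p_{i'}\ne p_k$. The block $b$ containing $i'$ has $I_b=[s,t]$ for some $s\le i'$. Whether $b$ is a single or a pair, we can choose linearly independent $w\in W_b$ and $w'\in W_{\{k\}}$. Also $I_{\{k\}}=[k,t]$. Applying $w\otimes w'$ to~\eqref{I3}, we find that $\Omega_{[t,t]}=0$ on $X(\Sigma)$.

Each pair $\{r,r+1\}$ between $k$ and $q$ has the interval $[r,r+2]$. By Lemma~\ref{lom}(2), $\Omega_{[r,r]}=\Omega_{[r+2,r+2]}$ on $X(\Sigma)$. Consequently $y_{qq}=y_{qq}^\top$ on $X(\Sigma)$. By Lemma~\ref{lres}, the same holds on $X(\Sigma[c,d])$, where $[c,d]$ is the piece containing $q$.

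The row $q$ of $S$ vanishes to the left of the diagonal, because the gap $q-1$ has a left arrow. The equation of this row on the faces $\Phi_q$ and $\Phi_{q+1}$ gives
\[
y_{qq}^{01}-y_{qq}^{10}=\sum_{m>q}S_{qm}\big(y_{qm}^{00}-y_{q+1,m}^{00}\big).
\]
By Lemma~\ref{lquad}, the components $y^{00}_{jm}$ are free coordinates on $X(\Sigma[c,d])$. So $S_{qm}=0$ for all $m>q$. Then (O2) shows that $q$ is black, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
One implication is Proposition~\ref{pex}. Conversely, let $T$ be an $n$-simplex map. Then $\Sigma_T$ is consistent, so $\Sigma_T=\Sigma_\Gamma(\ell)$ with $\Gamma$ admissible, by Lemmas~\ref{lglue} and~\ref{ladm}. The block triangular system~\eqref{eqs} must determine the outputs from the inputs. Hence, for each single $\{i\}$, the coefficient of $v_i$ in its equation is nonzero. This means that $\ell_i$ is spanned by $(1,a_i)$ for odd $i$ and by $(a_i,1)$ for even $i$. Thus $T=T_\Gamma(a)$.
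\end{proof}

\section{Components and linear approximations}\label{sapp}

\begin{corollary}\label{ccomp}
Let $\K$ be algebraically closed. The irreducible components of the variety of $n\times n$ solutions of~\eqref{SE} are in bijection with the admissible diagrams of order $n$. Each component is an affine space, whose dimension is the number of singles. The numbers $N_n$ of components satisfy
\[
1+\sum_{n\ge1}N_nz^n=\frac{1-3z-2z^2+3z^3+2z^4}{1-4z-2z^2+4z^3+z^4-z^5}=1+z+4z^2+17z^3+73z^4+310z^5+1315z^6+\cdots.
\]
\end{corollary}
\begin{proof}
The $a_i$ are entries of $T_\Gamma(a)$, so each family is closed and isomorphic to an affine space. For every member of a family, the pairs are the sets $\{s,s+1\}$ with $T_{s,s+1}T_{s+1,s}\ne0$. Thus if one family contains another, they have the same blocks and the same dimension, and hence coincide.

A family determines its diagram. On an outer gap, $T_{s,s+1}$ equals $1-T_{ss}T_{s+1,s+1}$ if there is a left arrow, and $0$ otherwise. Right arrows are detected in the same way. For a relay $k$ with left arrows, take the input $u_{k+1}=1$ with all other inputs zero. The two colours change the vector entering $k-1$ by $x_{k+1}\ne0$. For generic $a$ this changes the output of the block containing $k-1$. So the colours are determined as well.

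It remains to count the diagrams. A block has the generating function $B=z+z^2$. The interior of a maximal directed path is a sequence of blocks. If it has $k$ singles, it has $k+1$ admissible colourings. So the interiors have the generating function
\[
J=\sum_{k\ge0}\frac{(k+1)z^k}{(1-z^2)^{k+1}}=\frac{1-z^2}{(1-z-z^2)^2}.
\]
Call a diagram connected if every outer gap has an arrow. Such a diagram is one block, or a chain of maximal directed paths of alternating directions. The connected diagrams are therefore counted by
\[
C=B+2B\sum_{m\ge1}(JB)^m=\frac{z-z^3+z^4+z^5}{1-3z-2z^2+3z^3+2z^4}=z+3z^2+10z^3+34z^4+112z^5+\cdots,
\]
and all diagrams by $1/(1-C)$.
\end{proof}

\begin{remark}
For $n=4$, the $34$ connected diagrams form $18$ classes under reflection. They correspond to the homogeneous parts of the solutions in~\cite[Sections~6.1--6.18]{Hiet}. The two further solutions in Sections~6.19 and~6.20 there are the specialisations $a_2a_3=1$ of two of these families.

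For larger $n$, some of our families continue the patterns noticed in~\cite{Hiet}, and some are amalgams in the sense of~\cite{Bard}. However, admissibility is not a local condition. It restricts the colours of two relays separated by any number of pairs, a situation that first occurs for $n=6$. The proof of Corollary~\ref{ccomp} shows that for a non-admissible $\Gamma$ the generic matrix $T_\Gamma(a)$ is not a solution.
\end{remark}

The next statement makes~\cite[Corollary~5.5]{IKKP} explicit in dimension one, for every $n$.

\begin{corollary}
Let $\mathbf T$ be a smooth or complex-analytic $n$-simplex map on a one-dimensional manifold, with a fixed point $(p,\dots,p)$. Then its Jacobian matrix at this point is $T_\Gamma(a)$ for an admissible diagram $\Gamma$, and all these matrices occur. In particular, the eigenvalues are the $a_i$, together with $1$ and $-1$ for each pair. For $n\ge3$ the Jacobian matrix is block triangular after a permutation of the coordinates, with at least two blocks.
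\end{corollary}
\begin{proof}
Differentiate~\eqref{SE} at the point of $W^N$ whose coordinates all equal $p$. By the chain rule the Jacobian matrix satisfies~\eqref{SE}, and Theorem~\ref{main} applies. Each $T_\Gamma(a)$ is its own linear approximation.
\end{proof}

\begin{example}
The linear approximation of the electric network map found in~\cite[Example~5.8]{IKKP} corresponds to the diagram $1\leftarrow2\to3$ with $a=(1,-1,1)$.
\end{example}

\begin{remark}
The identity~\eqref{SE} for $T_\Gamma(a)$ is a polynomial identity over $\mathbb Z$. So the $a_i$ may be replaced by pairwise commuting operators. Conversely, suppose that the entries of a linear $n$-simplex map on $V^n$ are simultaneously triangular, as happens for commuting entries over $\mathbb C$. Then each of its $\dim V$ diagonal parts is one of the matrices $T_\Gamma(a)$. For the map of~\cite[Example~3.6]{IKKP}, these parts are $1\leftarrow2\leftarrow3$ with $a=(1,1/c,1)$, and $1\leftarrow2\to3$ with $a=(1,c,1)$.
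\end{remark}

\begin{example}\label{enc}
For noncommuting entries, the colour of a relay can be replaced by a projector. Let $\alpha,\mu\in\K$ and $E,\Pi\in\End(V)$ with $\Pi^2=\Pi$. Put
\[
T=\begin{pmatrix}\alpha&B&C\\0&E&F\\0&0&\mu\end{pmatrix},\qquad B=1-\alpha E,\quad F=1-\mu E,\quad C=(\mu-\alpha)\Pi-\mu B.
\]
For these $B,F$ and an arbitrary $C$, the relations of~\cite[Proposition~3.2]{IKKP} reduce to $(C+\mu B)(C+\alpha F)=0$. Our choice of $C$ turns the left-hand side into $(\mu-\alpha)^2\Pi(\Pi-1)=0$, so $T$ is a tetrahedron map. For scalar $E$, the values $\Pi=1$ and $\Pi=0$ give the two $3\times3$ matrices of Example~\ref{e3}.

Now let $\alpha\ne\mu$, let $E$ be diagonal with distinct eigenvalues, and let $\Pi$ have no zero entries. Then the entries of $T$ generate $\End(V)$. Over $\mathbb C$ this gives, in every dimension, linear tetrahedron maps whose entries have no proper nonzero common invariant subspace.
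\end{example}

\section{Conclusions}\label{sconc}

Theorem~\ref{tquad} reduces the linear $n$-simplex equation with matrix entries to quadratic relations and exhibits its M\"obius symmetry. Theorem~\ref{main} solves the equation with scalar entries for all $n$, and Corollary~\ref{ccomp} describes the components of the variety of solutions. The following questions remain open here.
\begin{itemize}
\item Which solutions of~\eqref{Q} have noncommuting entries? Example~\ref{enc} suggests starting with diagrams whose colours are replaced by projectors.
\item Which matrices $T_\Gamma(a)$ are linear approximations of maps that cannot be linearised by a change of variable?
\item What replaces Theorem~\ref{main} over rings with zero divisors? Over $\mathbb Z/4\mathbb Z$, additional solutions exist already for $n=2$~\cite{Hiet}.
\end{itemize}

\end{document}
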